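\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}

\DeclareMathOperator{\res}{res}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\smallo}{\mathfrak o}
\newcommand{\der}{\partial}
\newcommand{\inv}{^{-1}}
\newcommand{\LO}{\cL^{\cO}}
\newcommand{\LdO}{\cL^{\cO,\der}}
\newcommand{\TO}{T^{\cO}}
\newcommand{\TdO}{T^{\cO,\der}}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Immediate extensions of $T$-convex $T$-differential fields by linear projection}
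\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kaplan's theorem on spherically complete immediate strict extensions of $T$-convex $T$-differential fields. The derivation on the extension is obtained by composing the derivation of a saturated elementary extension with a linear projection. The proof works for every power bounded o-minimal theory $T$, and it removes the hypothesis on the stabilizer $S(\der)$ from the theorem.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent
Fix a complete and model complete o-minimal theory $T$ of real closed ordered fields with possible extra structure, and let $\cL$ be its language. Given $K\models T$, a convex subring $\cO\subseteq K$ is \textbf{$T$-convex} if every continuous $\cL(\emptyset)$-definable function $K\to K$ maps $\cO$ into itself~\cite{DL95}. Such a ring is a valuation ring, and we write $\smallo$ for its maximal ideal. A map $\der\colon K\to K$ is a \textbf{$T$-derivation} if it obeys the chain rule
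\[
\der F(u)\ =\ \sum_{i=1}^n\frac{\partial F}{\partial Y_i}(u)\,\der u_i
\]
whenever $F$ is an $\cL(\emptyset)$-definable $\cC^1$-function on an open set $U\subseteq K^n$ and $u\in U$~\cite{FK21}. Taking $F$ to be addition or multiplication shows that $\der$ is then a derivation. A \textbf{$T$-convex $T$-differential field} is a triple $(K,\cO,\der)$ as above in which $\der$ is continuous for the valuation topology. An extension $K\subseteq M$ of such fields is \textbf{strict} if for every $\phi\in K^\times$,
\[
\der\smallo\subseteq\phi\smallo\ \Longrightarrow\ \der_M\smallo_M\subseteq\phi\smallo_M
\qquad\text{and}\qquad
\der\cO\subseteq\phi\smallo\ \Longrightarrow\ \der_M\cO_M\subseteq\phi\smallo_M.
\]
Our purpose is to give a short proof of the next result.

\begin{theoremA}[Theorem~\ref{thm-main}]
\label{thm-A}
For power bounded $T$, every $T$-convex $T$-differential field has a spherically complete immediate strict $T$-convex $T$-differential field extension.
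\end{theoremA}

\noindent
Kaplan proved this in~\cite[Theorem 7.3]{Ka22} under one further hypothesis. With $v\colon K^\times\to\Gamma$ the valuation of $K$, he requires the stabilizer $S(\der)\subseteq\Gamma$ of the set $\{v\phi:\phi\in K^\times,\ \der\smallo\subseteq\phi\smallo\}$ to be a vector space over the field of exponents of $T$. This is automatic for polynomially bounded $T$. Whether the hypothesis is needed in general is left open in~\cite{Ka22}, and Theorem~\ref{thm-A} shows that it is not. Power boundedness cannot be dropped~\cite[Remark 1.13]{Ka22}. The model for Kaplan's theorem is the corresponding result for valued differential fields of equicharacteristic zero, due to Aschenbrenner, van den Dries, and van der Hoeven~\cite{ADH18}, who introduced both strictness and $S(\der)$.

\medskip\noindent
Our construction of the derivation makes no use of immediacy, so it also gives the following.

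\begin{theoremA}[Corollary~\ref{cor-any}]
\label{thm-B}
Let $(K,\cO,\der)$ be a $T$-convex $T$-differential field with $\cO\neq K$, and let $(M,\cO_M)$ be any spherically complete extension of $(K,\cO)$ with $M\models T$ and $\cO_M$ a $T$-convex subring. Then some continuous $T$-derivation on $M$ makes $M$ a strict extension of $K$.
\end{theoremA}

\noindent
A trivially valued field is already spherically complete, so from now on all valuations are nontrivial.

\subsection*{Outline}
The proofs in~\cite{ADH18} and~\cite{Ka22} adjoin one element at a time, together with all of its derivatives. At each step one must decide which differential equation, if any, the new element should satisfy, and then check that the result is immediate and strict. In~\cite{Ka22}, this is done for $S(\der)=\{0\}$ using compositional conjugation, thin sets, eventual smallness, and a theory of vanishing for definable functions. Coarsening, residue field extensions, and a gluing argument then handle nonzero $S(\der)$.

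\medskip\noindent
We instead build the valued field first and then define the whole derivation by one formula. Let $L$ be a sufficiently saturated elementary extension of $(K,\cO,\der)$. In Section~\ref{sec-convex}, we find a spherically complete immediate extension $M$ of $(K,\cO)$ inside $L$, without asking that $M$ be closed under $\der_L$. In Section~\ref{sec-proj}, we find an $M$-linear projection $\pi\colon L\to M$ with $\pi(\smallo_L)\subseteq\smallo_M$. In Section~\ref{sec-strict}, we put
\[
\der_M\ \coloneqq\ \pi\circ\der_L|_M.
\]
At a point of $M^n$, the chain rule is an $M$-linear relation among values of $\der_L$, so $\pi$ preserves it. The bounds required for strictness hold in $L$ by elementarity, and $\pi$ preserves these as well.

\medskip\noindent
Apart from basic model theory and valuation theory, the proof of Theorem~\ref{thm-A} quotes only Tyne's valuation and residue properties (Fact~\ref{fact-tyne}). These do not involve derivations, and they are an input to~\cite{Ka22} too. Indeed, Section~\ref{sec-convex} is the existence argument of~\cite[Corollary 1.12]{Ka22}, carried out within $L$. Section~\ref{sec-proj} adapts Ingleton's proof of the nonarchimedean Hahn--Banach theorem~\cite{In52} to strict inequalities and arbitrary value groups. What we believe to be new is the use of such a projection to bring the derivation down from an elementary extension.

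\subsection*{Notation and conventions}
Our notation follows~\cite{ADH17,Ka22}. A valued field $E$ has valuation ring $\cO_E$, maximal ideal $\smallo_E$, value group $\Gamma_E$, and residue field $\res(E)$; subscripts are omitted for $E=K$. We write $a\preceq b$ for $va\geq vb$, $a\prec b$ for $va>vb$, and $a\sim b$ for $a-b\prec b$. An extension is \textbf{immediate} if it enlarges neither the value group nor the residue field.

\medskip\noindent
For $a\in E$ and $d\in E^\times$, we call $a+d\cO_E$ a \textbf{closed ball} and $a+d\smallo_E$ an \textbf{open ball}, both of radius $vd$. Any point of a ball can serve as its center, so of two balls that meet, one contains the other. A collection of balls is \textbf{nested} if its members meet pairwise, and $E$ is \textbf{spherically complete} if each nested collection of closed balls has a common point. Every element of $E$ counts as a common point of the empty collection.

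\medskip\noindent
Let $\TO$ be the theory of models of $T$ with a proper $T$-convex subring, in the language $\LO\coloneqq\cL\cup\{\cO\}$. Let $\TdO$ be the theory of models of $\TO$ with a continuous $T$-derivation, in the language $\LdO\coloneqq\LO\cup\{\der\}$. If $E\subseteq L$ are models of $\TO$ and $\ell\in L$, then $E\langle\ell\rangle$ denotes the $\cL$-definable closure of $E\cup\{\ell\}$ in $L$. By definable choice, this is an elementary $\cL$-substructure of $L$. With the valuation ring $\cO_L\cap E\langle\ell\rangle$, it is therefore a model of $\TO$.

\section{$T$-convex valuation rings}\label{sec-convex}
\noindent
In this section, $T$ is power bounded and $K\models\TO$. \textbf{Power boundedness} means that in each model of $T$, every definable unary function is eventually bounded in absolute value by a definable endomorphism of the multiplicative group of positive elements. We use it only through the next fact. The polynomially bounded case goes back to van den Dries and Speissegger~\cite{DS00}, and another proof of the general case is in~\cite[Section 4]{Fr24}.

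\begin{fact}[\cite{Ty03}, Theorems 12.10 and 13.4]
\label{fact-tyne}
Let $E\subseteq E\langle\ell\rangle$ be models of $\TO$ with $\ell\notin E$.
\begin{enumerate}
\item If $v(\ell-a)\in\Gamma_E$ for all $a\in E$, then $\Gamma_{E\langle\ell\rangle}=\Gamma_E$.
\item If the residue of $b(\ell-a)$ lies in $\res(E)$ for all $a,b\in E$ with $b(\ell-a)\preceq1$, then $\res(E\langle\ell\rangle)=\res(E)$.
\end{enumerate}
\end{fact}

\noindent
In particular, $E\langle\ell\rangle$ is immediate over $E$ if for each $a\in E$ there is $d\in E^\times$ with $\ell-a\sim d$. For then $v(\ell-a)=vd$, and $b(\ell-a)$ has the same residue as $bd$ whenever $b(\ell-a)\preceq 1$.

\begin{lemma}
\label{lem-inside}
Let $L$ be a $|K|^+$-saturated model of $\TO$ extending $K$. Then there is a spherically complete $M\models\TO$ with $K\subseteq M\subseteq L$ which is immediate over $K$.
\end{lemma}
\begin{proof}
Consider the elementary $\cL$-substructures of $L$ which contain $K$ and, with the induced valuation, are immediate over $K$. They are models of $\TO$, and the union of a nonempty chain of them is again such a substructure. By Zorn's lemma there is a maximal one, $M$.

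Suppose that $\cB$ is a nested collection of closed balls in $M$ with no common point, and write each $B\in\cB$ as $a_B+d_B\cO_M$. Distinct members of $\cB$ have distinct radii, so $|\cB|\leq|\Gamma_M|=|\Gamma|\leq|K|$. Any finitely many members of $\cB$ have a common point, so saturation gives $\ell\in L$ with $\ell-a_B\preceq d_B$ for all $B\in\cB$. Given $a\in M$, choose $B\in\cB$ with $a\notin B$. Then $\ell-a_B\preceq d_B\prec a_B-a$, so
\[
\ell-a\ \sim\ a_B-a\ \in\ M^\times.
\]
Thus $\ell\notin M$, and by Fact~\ref{fact-tyne}, $M\langle\ell\rangle$ is immediate over $M$, hence over $K$. This contradicts the maximality of $M$.
\end{proof}

\section{Linear projections}\label{sec-proj}
\noindent
In this section, $M\subseteq L$ is any extension of valued fields with $M$ spherically complete.

\begin{lemma}
\label{lem-open}
Every nested collection $\cB$ of open balls in $M$ has a common point.
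\end{lemma}
\begin{proof}
We may assume that $\cB$ has no smallest member. The closed balls $a+d\cO_M$ with $a+d\smallo_M\in\cB$ are nested, so they have a common point $b$. Given $a+d\smallo_M\in\cB$, take a strictly smaller ball $a_1+d_1\smallo_M\in\cB$. Then $d_1\prec d$, so $b\in a_1+d_1\cO_M\subseteq a+d\smallo_M$.
\end{proof}

\begin{proposition}[cf.\ \cite{In52}]
\label{prop-proj}
There is an $M$-linear map $\pi\colon L\to M$ which is the identity on $M$ and satisfies $\pi(\smallo_L)\subseteq\smallo_M$.
\end{proposition}
\begin{proof}
Consider the $M$-linear maps $\pi\colon V\to M$, where $V$ is an $M$-subspace of $L$ containing $M$, such that $\pi$ is the identity on $M$ and $\pi(V\cap\smallo_L)\subseteq\smallo_M$. The identity map on $M$ is one of them, and Zorn's lemma gives one which is maximal under extension. For this $\pi$, linearity gives
\begin{equation}
\label{eq-bound}
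y\prec d\ \Longrightarrow\ \pi(y)\prec d\qquad(y\in V,\ d\in M^\times).
\end{equation}
Suppose there is $x\in L\setminus V$, and set
\[
\cB\ \coloneqq\ \big\{\pi(y)+d\smallo_M:y\in V,\ d\in M^\times,\ x-y\prec d\big\}.
\]
This collection is nested. Indeed, if $x-y_1\prec d_1$ and $x-y_2\prec d_2$ with $d_1\preceq d_2$, then $y_1-y_2\prec d_2$, so $\pi(y_1)\in\pi(y_2)+d_2\smallo_M$ by~\eqref{eq-bound}. Let $b\in M$ be a common point of $\cB$, as provided by Lemma~\ref{lem-open}, and extend $\pi$ linearly to $V\oplus Mx$ by $\pi(x)\coloneqq b$.

Each element of $V\oplus Mx$ outside $V$ has the form $z=d\inv(x-y)$ with $y\in V$ and $d\in M^\times$. If $z\prec1$, then $\pi(y)+d\smallo_M$ belongs to $\cB$ and so contains $b$, giving $\pi(z)=d\inv\big(b-\pi(y)\big)\prec1$. The extended map thus contradicts maximality. Hence $V=L$.
\end{proof}

\section{Constructing strict extensions}\label{sec-strict}
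\noindent
In this section, $K=(K,\cO,\der)\models\TdO$. We begin with a standard test for continuity~\cite[Lemma 4.4.7]{ADH17}, whose proof we recall.

\begin{lemma}
\label{lem-cont}
A derivation $\delta$ on a nontrivially valued field $E$ is continuous if and only if $\delta\smallo_E\subseteq\phi\smallo_E$ for some $\phi\in E^\times$.
\end{lemma}
\begin{proof}
Let $y$ range over $\smallo_E$. If $\delta$ is continuous, take $c\in E^\times$ with $\delta(c\smallo_E)\subseteq\smallo_E$. As $\delta y=c\inv\delta(cy)-yc\inv\delta c$, any $\phi$ with $c\inv\preceq\phi$ and $c\inv\delta c\preceq\phi$ works. Conversely, suppose $\delta\smallo_E\subseteq\phi\smallo_E$. For each nonzero $c\in\smallo_E$ we have $\delta(c^2y)=2cy\,\delta c+c^2\delta y\prec c\phi$. The sets $c\phi\smallo_E$ form a neighborhood basis at $0$, so the additive map $\delta$ is continuous.
\end{proof}

\begin{proposition}
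\label{prop-strict}
Let $L$ be an elementary $\LdO$-extension of $K$, and let $M\models\TO$ be spherically complete with $K\subseteq M\subseteq L$ as $\LO$-structures. Take $\pi\colon L\to M$ as in Proposition~\ref{prop-proj}, and set
\[
\der_My\ \coloneqq\ \pi(\der_Ly)\qquad(y\in M).
\]
Then $(M,\cO_M,\der_M)$ is a model of $\TdO$ and a strict extension of $K$.
\end{proposition}
\begin{proof}
For $y\in K$, the element $\der_Ly=\der y$ lies in $M$ and is fixed by $\pi$. Thus $\der_M$ extends $\der$.

Let $F$ be an $\cL(\emptyset)$-definable $\cC^1$-function on an open set $U\subseteq M^n$, and let $u\in U$. As $M$ is an elementary $\cL$-substructure of $L$, the formula defining $F$ also defines a $\cC^1$-function on an open subset of $L^n$, with the same value and the same partial derivatives at $u$. In particular, these lie in $M$. Since $\der_L$ is a $T$-derivation and $\pi$ is $M$-linear, we get
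\[
\der_MF(u)\ =\ \pi\Big(\sum_{i=1}^n\frac{\partial F}{\partial Y_i}(u)\,\der_Lu_i\Big)\ =\ \sum_{i=1}^n\frac{\partial F}{\partial Y_i}(u)\,\der_Mu_i.
\]
Thus $\der_M$ is a $T$-derivation.

Let $\phi\in K^\times$. If $\der\smallo\subseteq\phi\smallo$, then $\der_L\smallo_L\subseteq\phi\smallo_L$ by elementarity, so
\[
\der_M\smallo_M\ \subseteq\ \pi(\phi\smallo_L)\ =\ \phi\,\pi(\smallo_L)\ \subseteq\ \phi\smallo_M.
\]
In the same way, $\der\cO\subseteq\phi\smallo$ gives $\der_L\cO_L\subseteq\phi\smallo_L$, and hence $\der_M\cO_M\subseteq\pi(\phi\smallo_L)\subseteq\phi\smallo_M$. These are the two conditions for strictness. Finally, Lemma~\ref{lem-cont} gives some $\phi\in K^\times$ with $\der\smallo\subseteq\phi\smallo$. Then $\der_M\smallo_M\subseteq\phi\smallo_M$, so $\der_M$ is continuous by the same lemma.
\end{proof}

\begin{theorem}
\label{thm-main}
If $T$ is power bounded, then $K$ has a spherically complete immediate strict extension $M\models\TdO$.
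\end{theorem}
\begin{proof}
Let $L$ be a $|K|^+$-saturated elementary $\LdO$-extension of $K$. Its $\LO$-reduct is also $|K|^+$-saturated, so Lemma~\ref{lem-inside} gives a spherically complete $M\models\TO$ with $K\subseteq M\subseteq L$ which is immediate over $K$. Now apply Proposition~\ref{prop-strict}.
\end{proof}

\subsection{Consequences}
The two special cases singled out in~\cite[Corollaries 6.4 and 6.5]{Ka22} can be read off from the construction. Here $K$ has \textbf{small derivation} if $\der\smallo\subseteq\smallo$, and $K$ is \textbf{asymptotic} if $f\prec g\Longleftrightarrow\der f\prec\der g$ for all nonzero $f,g\in\smallo$.

\begin{corollary}
\label{cor-special}
Let $T$ be power bounded, and let $M$ be the extension constructed in the proof of Theorem~\ref{thm-main}. If $K$ has small derivation, then so does $M$. If $K$ is asymptotic, then so is $M$.
\end{corollary}
\begin{proof}
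The first claim is strictness with $\phi=1$. Suppose $K$ is asymptotic, so $L$ is as well. Let $f\in\smallo_M$ be nonzero, and use immediacy to take a nonzero $g\in\smallo$ with $f\sim g$. From $g^2\prec g$ we get $\der(g^2)\prec\der g$, so $\der g\neq0$. From $f-g\prec g$ we then get $\der_L(f-g)\prec\der g$, and~\eqref{eq-bound} gives $\der_Mf\sim\der g$. Replacing $f$ by $g$ therefore changes neither its valuation nor that of its derivative, so the asymptotic condition passes from $K$ to $M$.
\end{proof}

\noindent
For Theorem~\ref{thm-B}, we also use that the theory $\TO$ is model complete~\cite[Corollary 3.13]{DL95}.

\begin{corollary}
\label{cor-any}
Every spherically complete model $M$ of $\TO$ extending $(K,\cO)$ can be expanded to a model of $\TdO$ which is a strict extension of $K$.
\end{corollary}
\begin{proof}
Let $L$ be an $|M|^+$-saturated elementary $\LdO$-extension of $K$. By model completeness, $M$ is an elementary $\LO$-extension of $K$, so it has an $\LO$-embedding into $L$ over $K$. Apply Proposition~\ref{prop-strict} to the image.
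\end{proof}

\subsection{Uniqueness}
Our construction involves a choice of $\pi$ and gives no uniqueness statement. None holds in general: the last section of~\cite{ADH18} exhibits a real closed $H$-field whose spherically complete immediate strict extensions are not all isomorphic over it. For power bounded $T$, Kaplan and Pynn-Coates~\cite{KP23} prove uniqueness when $K$ is monotone with linearly surjective differential residue field.

\end{document}
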